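\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\UT}{\textsc{Utilitarian}\xspace}
\DeclareMathOperator{\mar}{margin}

\title{Discrete Budget Aggregation: Truthfulness and Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discrete budget aggregation, voters propose divisions of an integral budget and a mechanism selects one. Approval-based committee voting arises when each alternative can receive at most one unit. We study mechanisms that treat all voters alike, treat all units of the budget alike, and are truthful under lexicographic tie-breaking. We prove that every such mechanism lists all welfare-maximizing allocations among its winners, on every profile. Consequently, the utilitarian mechanism is the only such mechanism that is \emph{resolvable}, meaning that one additional vote can settle any tie. In particular, multiwinner Approval Voting is the only anonymous, neutral, resolvable, and truthful committee rule. Earlier characterizations of this rule through truthfulness were confined to scoring rules. For committees, we also allow arbitrary tie-breaking: an anonymous and truthful single-valued rule for $n$ voters is neutral on almost all profiles if and only if its welfare is within $o(n)$ of the optimum on all profiles.
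\end{abstract}

\section{Introduction}

Your department has been granted six doctoral positions, and you have been asked to run the vote on dividing them among the research groups. Each colleague will submit a proposal. You could choose the division that is closest to the proposals in total. Nobody would then gain by lying, but a narrow majority could decide all six positions. Is there another even-handed procedure that keeps your colleagues honest?

This is a question about \emph{budget aggregation}, in which voters evaluate an allocation by its $\ell_1$-distance from their own proposal. The procedure above is the \emph{utilitarian mechanism}, whose truthfulness was shown by \citet{lindner} and \citet{goel}. For a divisible budget, \citet{freeman} placed it in the large family of truthful \emph{moving-phantom mechanisms}, and \citet{deberg} found further truthful mechanisms that are anonymous, neutral, and continuous. \citet{ssu} introduced the discrete model and constructed integral moving-phantom mechanisms for it. They asked for a characterization of truthful integral mechanisms, suggesting that integrality might make this task more tractable. They also viewed the model as part of \emph{approval-based committee voting}, by turning each unit that an alternative might receive into a candidate, and proposed studying the mechanisms that committee rules induce.

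The same question is a basic one in committee voting, where the utilitarian mechanism is called \emph{Approval Voting} (AV). Among the standard committee rules, only AV is truthful \citep[Section~3.6]{book}. Two kinds of results partly explain this. AV is the only nontrivial truthful rule among scoring rules \citep{ls18}, and truthfulness conflicts with certain proportionality axioms \citep{peters,ssu}. Neither excludes a truthful rule that works sequentially, or one that gives minorities only a little more influence than AV does. In this paper, we show that every symmetric and resolvable rule other than AV is manipulable.

\subsection{Our Contributions}

We work in a model that contains both discrete budget aggregation and committee voting. Since symmetry forces some ties, mechanisms may return several winners. Unless stated otherwise, truthfulness refers to breaking these ties lexicographically.

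\paragraph{Integral Mechanisms: Duels.}
A \emph{duel} is a profile in which two blocs disagree about a single unit of the budget and all other voters are indifferent to the disagreement. We prove that a truthful mechanism that follows the larger bloc in duels must follow utilitarian welfare on all profiles (Theorem~\ref{thm:duels}). This step assumes no symmetry.

\paragraph{Integral Mechanisms: Symmetry.}
Our main result is that every anonymous, \emph{unit-neutral}, and truthful mechanism returns all welfare-maximizing allocations (Theorem~\ref{thm:finest}). It holds for every number of voters, every number of alternatives, and every budget. It requires no form of efficiency, continuity, or consistency across electorates. Adding resolvability gives an exact characterization of the utilitarian mechanism (Theorem~\ref{thm:char}).

For committees, unit-neutrality is ordinary neutrality, so we obtain a characterization of AV among \emph{all} committee rules. When an alternative can receive several units, unit-neutrality is stronger than ordinary neutrality: it is the symmetry inherited from a neutral committee rule. There, our theorem settles the characterization question of \citet{ssu} for anonymous, unit-neutral, and resolvable mechanisms. It does not describe the mechanisms outside this class.

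\paragraph{Committee Rules: Arbitrary Tie-Breaking.}
Finally, we show that an anonymous and neutral committee rule that differs from AV on a constant share of profiles is tied, or manipulable by a group of identical voters, on a constant share of profiles (Theorem~\ref{thm:quant}). If ties are rare and can be broken truthfully in any deterministic way, then the rule is asymptotically welfare-optimal on \emph{every} profile (Theorem~\ref{thm:rare}).

\subsection{Related Work}

\citet{may} characterized majority rule for two alternatives by anonymity, neutrality, and positive responsiveness. We use his mirror-image argument for duels. For a single winner, \citet{vorsatz} characterized AV by anonymity, neutrality, strategyproofness, and strict monotonicity, in a model that links the choices made from different agendas. \citet{bp} gave eight characterizations of single-winner AV, all based on consistency across electorates.

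Consistency also underlies the characterizations of approval-based committee scoring rules by \citet{ls21} and \citet{dl}. The result closest to ours is that of \citet{ls18}, who singled out AV among these rules using a stochastic-dominance version of truthfulness. Our argument does not use a scoring representation. Impossibility theorems for truthful and proportional rules were obtained with SAT solvers by \citet{peters}, \citet{kluiving}, \citet{delemazure}, and \citet{ssu}. They are logically incomparable with ours. For example, \citet{peters} assumes no symmetry and a weaker notion of truthfulness, but only excludes proportional rules. Theorem~\ref{thm:quant} is in the spirit of quantitative Gibbard--Satterthwaite theorems \citep{fkkn}, with a different proof.

For divisible budgets, \citet{freeman} singled out the utilitarian mechanism among moving-phantom mechanisms by Pareto optimality, and \citet{cembrano} studied the welfare of truthful mechanisms that are proportional. Representing a budget proposal as a set of units goes back to \citet{goel}.

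\section{Model and Preliminaries}\label{sec:model}

There are $n$ voters and $m\ge2$ alternatives. Alternative $j$ can receive at most $c_j\ge1$ units of an integral budget $b$, where $1\le b<\sum_j c_j$. The set of \emph{units} is
\[
U=\{(j,\ell)\mid 1\le j\le m,\ 1\le \ell\le c_j\}.
\]
We identify an integral vector $p$ with $0\le p_j\le c_j$ with the set $\{(j,\ell)\in U\mid \ell\le p_j\}$, and call such sets \emph{closed}. An \emph{allocation} is a closed set of size $b$, and $\I$ denotes the set of allocations. Two allocations are \emph{adjacent} if they share $b-1$ units. We write $X-x+y$ for $(X\setminus\{x\})\cup\{y\}$.

The set $\V$ of admissible \emph{ballots} is any family of closed sets with $\I\subseteq\V$. A \emph{profile} is a list $P=(A_1,\dots,A_n)$ of ballots. The $\ell_1$-distance between a ballot $A$ and an allocation $X$ is $|A|+b-2|A\cap X|$, so we take $|A\cap X|$ as the voter's \emph{utility}. Two cases are of particular interest.
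\begin{itemize}
\item In the \textbf{\emph{integral} setting} of \citet{ssu}, we have $c_j=b$ for all $j$, and $\V=\I$.
\item In the \textbf{\emph{committee} setting}, we have $c_j=1$ for all $j$, and $\V$ is invariant under permutations of the alternatives. For instance, voters may approve arbitrary sets, or they may have to approve exactly $b$ alternatives. Allocations are then called \emph{committees}.
\end{itemize}

\paragraph{Mechanisms.}
A \emph{mechanism} $F$ assigns to each profile $P$ a nonempty set $F(P)\subseteq\I$ of \emph{winners}. In the committee setting, we also call it a \emph{committee rule}. Single-valued mechanisms are denoted by lowercase letters.

\paragraph{Lexicographic Tie-Breaking.}
A \emph{priority order} $\succ$ is a linear order on $U$ in which $(j,\ell)$ precedes $(j,\ell+1)$. It orders the allocations lexicographically: $X$ precedes $Y$ if the first unit of the symmetric difference $X\triangle Y$ belongs to $X$. We write $F_\succ(P)$ for the first allocation in $F(P)$.

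Any allocation $Z$ can be made first, by listing its units first. Then $F_\succ(P)=Z$ if and only if $Z\in F(P)$. In addition, any allocation $Y=Z-z+y$ adjacent to $Z$ can be made second, by listing $Z\cap Y$, then $z$, and then $y$.

\paragraph{Truthfulness.}
A single-valued mechanism $f$ is \emph{truthful} if $|A_i\cap f(P)|\ge|A_i\cap f(P')|$ whenever $P'$ differs from $P=(A_1,\dots,A_n)$ only in the ballot of voter $i$. A mechanism $F$ is \emph{truthful} if $F_\succ$ is truthful for every priority order $\succ$. The two definitions agree for single-valued mechanisms. For committees, this is cardinality-strategyproofness with lexicographic tie-breaking \citep{peters}.

\medskip
We will often use the following standard observation.

\begin{lemma}\label{lem:switch}
Let $f$ be single-valued and truthful, and let $P'$ arise from $P$ when some voters switch to the same ballot $A$. Then $|A\cap f(P')|\ge|A\cap f(P)|$. In particular, if $A=f(P)$, then $f(P')=f(P)$.
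\end{lemma}

\begin{proof}
Let the voters switch one at a time. If some switch decreased the overlap of the outcome with $A$, a voter with true ballot $A$ would gain by undoing it.
\end{proof}

\subsection{The Utilitarian Mechanism}

The \emph{support} $s_P(u)$ of a unit $u$ is the number of ballots in $P$ that contain it. The \emph{welfare} of an allocation $X$ is $\sum_i|A_i\cap X|=\sum_{u\in X}s_P(u)$, and $X$ is \emph{optimal} if its welfare is maximum. The mechanism \UT returns all optimal allocations. In the committee setting it is AV. We define
\[
\mar_P(X)=\min_{u\in X}s_P(u)-\max_{u\notin X}s_P(u).
\]
The next two facts are familiar \citep[see, e.g.,][]{goel,ssu}. Appendix~\ref{app:model} proves them in our model.

\begin{lemma}\label{lem:opt}
Let $P$ be a list of ballots, possibly empty.
\begin{enumerate}
\item[(i)] An allocation $X$ is optimal if and only if $\mar_P(X)\ge0$. If $X$ is not optimal, there is an adjacent allocation $X-x+y$ with $s_P(y)>s_P(x)$.
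\item[(ii)] Any two optimal allocations are joined by a path of adjacent optimal allocations.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:util}
\UT is truthful.
\end{proposition}

\section{Integral Mechanisms: Duels}\label{sec:duels}

Truthfulness places no direct restriction on how a voter moves the outcome among allocations of equal utility to her. This is the main obstacle to a characterization: when we simplify a profile one ballot at a time, the outcome may change on units unrelated to the ones we are following. In this section, we show that it is nevertheless enough to understand a very simple kind of profile.

\paragraph{Duels.}
Let $Z$ and $Y$ be adjacent allocations. A profile is a \emph{duel} between $Z$ and $Y$ if every voter who is not indifferent between them votes $Z$ or $Y$. The other ballots contain both units of $Z\triangle Y$ or neither, and are otherwise arbitrary. The \emph{lead} of $Z$ is the number of voters who vote $Z$ minus the number who vote $Y$.

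For an integer $t\ge0$, a mechanism $F$ \emph{respects leads of $t$} if
\[
Y\in F(Q)\ \Longrightarrow\ Z\in F(Q)
\]
for every duel $Q$ between adjacent allocations $Z$ and $Y$ in which $Z$ has a lead of at least $t$. This condition does not require either of the two allocations to win.

\begin{theorem}\label{thm:duels}
Fix $n$ and $t\ge0$. If a mechanism $F$ for $n$ voters is truthful and respects leads of $t$, then $W\in F(P)$ for every profile $P$ and every allocation $W$ with $\mar_P(W)\ge t$.
\end{theorem}

\begin{proof}
Call $(P,W)$ a \emph{counterexample} if $\mar_P(W)\ge t$ and $W\notin F(P)$. Suppose that one exists, and choose it so that the set $S$ of voters who vote $W$ is as large as possible. The set $S$ may be empty. Let $B$ be the list of ballots of the voters outside $S$. For an allocation $Z$, let $P^Z$ be the profile in which the voters in $S$ vote $Z$ and the others vote as in $B$. Then $P^W=P$, and
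\begin{equation}\label{eq:margin}
\mar_{P^Z}(Z)=|S|+\mar_B(Z).
\end{equation}
Call $Z$ \emph{attainable} if $Z\in F(P^Z)$. Thus $W$ is not attainable.

A move from an allocation $Z$ to an adjacent allocation $Z-z+y$ is a \emph{concession} if $s_B(y)\ge s_B(z)$. Let $\R$ be the set of allocations reachable from $W$ by zero or more concessions. With supports measured in $B$, a concession cannot decrease the smallest support inside the allocation, and cannot increase the largest support outside it. By \eqref{eq:margin},
\begin{equation}\label{eq:R}
\mar_{P^Z}(Z)\ge t\qquad\text{for all }Z\in\R.
\end{equation}

\paragraph{Claim.} Let $Z\in\R$ be unattainable, and let $\succ$ put $Z$ first. Then every voter outside $S$ weakly prefers $F_\succ(P^Z)$ to $Z$.

\smallskip\noindent
\emph{Proof of claim.} Suppose that a voter outside $S$ strictly prefers $Z$. Let her switch to $Z$, which turns $P^Z$ into a profile $P'$. Truthfulness gives $F_\succ(P')\ne Z$, and hence $Z\notin F(P')$. The switch weakly raises supports inside $Z$ and weakly lowers supports outside $Z$, so $\mar_{P'}(Z)\ge t$ by \eqref{eq:R}. Thus $(P',Z)$ is a counterexample in which more than $|S|$ voters vote $Z$, a contradiction. \hfill$\blacksquare$

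\paragraph{Step 1: Some allocation in $\R$ is attainable.}
By Lemma~\ref{lem:opt}(i), a sequence of concessions leads from $W$ to an allocation $Z$ that is optimal for $B$. If $Z$ is attainable, we are done. Otherwise, let $\succ$ put $Z$ first, and let $X=F_\succ(P^Z)$. By the claim, $X$ is also optimal for $B$. Every move between adjacent optimal allocations is a concession, so Lemma~\ref{lem:opt}(ii) gives $X\in\R$. Lemma~\ref{lem:switch} gives $F_\succ(P^X)=X$, so $X$ is attainable.

\paragraph{Step 2: Constructing a duel.}
Follow a sequence of concessions from $W$ to an attainable allocation. It contains adjacent allocations $Z,Y\in\R$ such that $Z$ is unattainable and $Y$ is attainable. Choose $\succ$ so that $Z$ is first and $Y$ is second, and let $f=F_\succ$. Since $Y\in F(P^Y)$, we have $f(P^Y)\in\{Z,Y\}$. By Lemma~\ref{lem:switch},
\[
|Z\cap f(P^Z)|\ \ge\ |Z\cap f(P^Y)|\ \ge\ b-1.
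\]
As $Z$ is unattainable, $X=f(P^Z)$ is therefore adjacent to $Z$. Write $X=Z-z+x$. Note that $X$ need not equal $Y$.

By the claim, the only voters in $P^Z$ whose ballots contain $z$ but not $x$ are those in $S$, and they vote $Z$. Let all voters whose ballots contain $x$ but not $z$ switch to $X$. The resulting profile $Q$ is a duel between $Z$ and $X$. The supports of $z$ and $x$ have not changed, so the lead of $Z$ is $s_{P^Z}(z)-s_{P^Z}(x)$, which is at least $t$ by \eqref{eq:R}. However, Lemma~\ref{lem:switch} gives $f(Q)=X$. Hence $X\in F(Q)$, and $Z\notin F(Q)$ because $Z$ is first. This contradicts the assumption that $F$ respects leads of $t$.
\end{proof}

\section{Integral Mechanisms: Symmetry}\label{sec:symmetry}

We now derive the hypothesis of Theorem~\ref{thm:duels} from symmetry.

\paragraph{Anonymity.}
A mechanism is \emph{anonymous} if reordering the ballots does not change its winners.

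\paragraph{Unit-Neutrality.}
For a permutation $\pi$ of $U$, let $\pi P=(\pi A_1,\dots,\pi A_n)$. A mechanism $F$ is \emph{unit-neutral} if $X\in F(P)$ implies $\pi X\in F(\pi P)$ whenever $\pi P$ is a profile and $\pi X$ is an allocation. It is \emph{neutral} if this holds for the permutations that come from renaming the alternatives.

\medskip
In the committee setting, the two notions coincide. Moreover, a neutral committee rule is truthful as soon as it is truthful under one priority order, since any two orders differ by a renaming.

In the integral setting, unit-neutral mechanisms arise by running a neutral committee rule on the units and keeping the winners that are allocations, provided there is always such a winner. An example is \emph{Proportional Approval Voting} (PAV), which maximizes $\sum_i H(|A_i\cap X|)$, where $H(r)=1+\frac12+\dots+\frac1r$ and $H(0)=0$. It always has a closed winner, because replacing a unit by a lower unit of the same alternative hurts no voter.

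\begin{theorem}\label{thm:finest}
Fix $n$. If a mechanism $F$ for $n$ voters is anonymous, unit-neutral, and truthful, then $F(P)$ contains every optimal allocation for every profile $P$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:duels} and Lemma~\ref{lem:opt}(i), it suffices to show that $F$ respects leads of $0$. Let $Q$ be a duel between $Z$ and $Y$ in which $Z$ has lead $d\ge0$, and suppose that $Y\in F(Q)$. Let $d$ of the voters who vote $Z$ switch to $Y$, and call the resulting profile $Q'$. Applying Lemma~\ref{lem:switch} with a priority order that puts $Y$ first, we get $Y\in F(Q')$.

Let $\sigma$ transpose the two units of $Z\triangle Y$. It exchanges the ballots $Z$ and $Y$ and fixes all other ballots in $Q'$. The sizes of the two blocs in $Q'$ are those in $Q$ interchanged, so $\sigma Q'$ is a reordering of $Q$. Unit-neutrality and anonymity yield $Z=\sigma Y\in F(\sigma Q')=F(Q)$.
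\end{proof}

Thus a mechanism with these three properties can differ from \UT only by declaring more ties. The following axiom excludes this.

\paragraph{Resolvability \citep{tideman}.}
A mechanism is \emph{resolvable} if, whenever $X$ is one of several winners, some ballot can be added to the profile so that $X$ becomes the only winner.

\begin{theorem}\label{thm:char}
A mechanism is anonymous, unit-neutral, resolvable, and truthful if and only if it is \UT. In particular, Approval Voting is the only anonymous, neutral, resolvable, and truthful committee rule.
\end{theorem}

\begin{proof}
\UT is anonymous, and it is truthful by Proposition~\ref{prop:util}. It is unit-neutral by Lemma~\ref{lem:opt}(i), since $\mar_{\pi P}(\pi X)=\mar_P(X)$. It is resolvable because adding the ballot $X$ raises the welfare of $X$ by $b$ and that of every other allocation by less.

Conversely, let $F$ satisfy the four axioms. By Theorem~\ref{thm:finest}, every optimal allocation wins. Suppose that some $X\in F(P)$ is not optimal. Then $X$ is one of several winners. By Lemma~\ref{lem:opt}(i), there is an allocation $Y=X-x+y$ with $s_P(y)\ge s_P(x)+1$. After any one ballot is added, the welfare of $Y$ is still at least that of $X$. Hence some allocation other than $X$ is optimal in the new profile, and it wins by Theorem~\ref{thm:finest}. This contradicts resolvability.
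\end{proof}

In the integral setting, the proof uses only ballots that are themselves allocations. Hence an anonymous and neutral committee rule cannot be made truthful by restricting it to budget proposals, unless the restriction is \UT or fails resolvability.

None of the four axioms can be dropped. Counting the first voter twice in \UT violates only anonymity, and a constant single-valued mechanism violates only unit-neutrality. Returning all allocations violates only resolvability, and PAV violates only truthfulness. Nor can unit-neutrality be weakened to neutrality in the integral setting. For $m=b=2$, consider the mechanism that returns the common ballot when the voters are unanimous and $(1,1)$ otherwise. It is anonymous, neutral, resolvable, and truthful.

Ordinary neutrality still has a strong consequence in the integral setting. Call a mechanism \emph{range-respecting} if every winner gives each alternative an amount between the smallest and the largest amount proposed for it.

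\begin{corollary}\label{cor:range}
In the integral setting with $m>b$, let $F$ be anonymous, neutral, range-respecting, and truthful. If no ballot in $P$ gives any alternative more than one unit, then $F(P)$ contains every optimal allocation.
\end{corollary}

\begin{proof}
On these profiles, all winners give each alternative at most one unit, by range-respect. So do all optimal allocations, because at least $b$ first units have positive support and no other unit does. The restriction of $F$ to these profiles is an anonymous, neutral, and truthful committee rule with $\V=\I$, and Theorem~\ref{thm:finest} applies.
\end{proof}

For example, let $m\ge2b$, and let two groups of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ cast disjoint ballots of this kind. Every such mechanism then has a winner that gives the second group nothing.

\section{Committee Rules: Arbitrary Tie-Breaking}\label{sec:large}

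We now ask whether a more elaborate way of breaking ties allows other truthful rules. Throughout this section, we consider the committee setting with $m$, $b$, and $\V$ fixed.

Some limit on ties is necessary. Let $m=4$ and $b=2$, allow all ballots, and let a committee win if it does not lose a majority vote against its complement. This rule is anonymous and neutral. Choosing between $\{1,2\}$ and $\{3,4\}$ by majority, with a draw going to $\{1,2\}$, breaks its ties truthfully. Yet if three voters vote $\{1,2\}$, two vote $\{3\}$, and two vote $\{4\}$, the AV committee does not win. This rule has a tie on every profile. We show that AV is essentially the only option when ties are rare.

For anonymous rules, we regard a profile as a vector $P$, where $P(A)$ is the number of voters with ballot $A$. The \emph{share} of a set of $n$-voter profiles is its fraction among all such vectors.

\paragraph{Stable Profiles.}
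A profile $P$ is \emph{stable} for $F$ if it has a single winner $X$, and no group of voters with a common ballot $A$ can change their ballots so as to obtain a single winner $Y$ with $|A\cap Y|>|A\cap X|$. This notion makes no reference to tie-breaking.

\begin{theorem}\label{thm:quant}
For every $\varepsilon>0$, there are $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$ and an anonymous and neutral committee rule differs from AV on a share of at least $\varepsilon$ of the $n$-voter profiles, then a share of at least $\delta$ of the $n$-voter profiles is unstable for it.
\end{theorem}

\begin{proof}[Proof Sketch]
Suppose that almost all profiles are stable. We freeze the ballots of a small part of the electorate and divide the rest into a bounded number of equal groups. For a suitable choice of frozen ballots, all profiles in which each group votes as a unit are stable. Treating the groups as voters gives a truthful single-valued rule that differs from AV. Theorem~\ref{thm:duels} then provides a duel won by the smaller bloc. From it, we obtain two stable profiles that are mirror images of each other and have the same winner, contrary to neutrality. The complete proof is in Appendix~\ref{app:large}.
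\end{proof}

Theorem~\ref{thm:quant} leaves room for exceptions on a vanishing share of profiles. These could include all party-list profiles, on which proportionality is usually tested. The next theorem, also proved in Appendix~\ref{app:large}, controls them too. For a single-valued rule $f$, let $L_f(n)$ be the largest difference, over all $n$-voter profiles $P$, between the optimal welfare and the welfare of $f(P)$.

\begin{theorem}\label{thm:rare}
Let $F$ be an anonymous and neutral committee rule for which the share of profiles with several winners tends to $0$ as $n\to\infty$. If $f$ is any truthful single-valued rule with $f(P)\in F(P)$ for all $P$, then $L_f(n)=o(n)$.
\end{theorem}

This yields a characterization that refers only to single-valued rules. Call an anonymous rule $f$ \emph{asymptotically neutral} if the share of profiles $P$ with $f(\pi P)=\pi f(P)$ for all permutations $\pi$ tends to $1$. Call it \emph{homogeneous} if replicating a profile never changes the outcome.

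\begin{corollary}\label{cor:resolute}
An anonymous and truthful single-valued committee rule $f$ is asymptotically neutral if and only if $L_f(n)=o(n)$. If these conditions hold and $f$ is homogeneous, then $f$ returns an AV committee on every profile.
\end{corollary}

\section{Conclusion and Future Work}

We have shown that a truthful mechanism that is symmetric in voters and units must return all welfare-maximizing allocations. This characterizes \UT for discrete budgets and Approval Voting for committees. It also shows that a truthful, anonymous, and resolvable mechanism can depart from welfare maximization only by treating units unequally. The single-minded quota-proportional mechanism of \citet{ssu}, for example, favors the first units of each alternative over later ones.

Several questions remain open. The first is to describe the truthful mechanisms in the integral setting that are neutral but not unit-neutral. The second is whether AV remains unique when a manipulation only counts if the voter obtains a strict superset of her approved winners. Our proof compares the sizes of these sets in both steps of Theorem~\ref{thm:duels}. Finally, it would be useful to determine how $\delta$ depends on $\varepsilon$ and $m$ in Theorem~\ref{thm:quant}.

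\appendix

\section{Missing Proofs from Section~\ref{sec:model}}\label{app:model}

Since ballots are closed, the support of $(j,\ell)$ is non-increasing in $\ell$.

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
(i) If $\mar_P(X)\ge0$, then $X$ consists of $b$ units of largest support and is optimal. Otherwise, there are $x\in X$ and $y\notin X$ with $s_P(y)>s_P(x)$. As $X$ is closed, they belong to different alternatives. Replace $x$ by the highest unit of its alternative in $X$, and $y$ by the lowest unit of its alternative outside $X$. The inequality persists, and $X-x+y$ is now an allocation with higher welfare than $X$.

(ii) Let $X\ne X'$ be optimal. Choose an alternative that receives more in $X$ than in $X'$, and let $x$ be its highest unit in $X$. Choose one that receives less, and let $y$ be its lowest unit outside $X$. Then $x\in X\setminus X'$ and $y\in X'\setminus X$. Both margins are nonnegative, so $s_P(x)=s_P(y)$. Thus $X-x+y$ is an optimal allocation closer to $X'$, and we repeat the argument.
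\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:util}]
Fix a priority order $\succ$. Rank the units by decreasing support, breaking ties by $\succ$. The top $b$ units form an optimal allocation $X$. Optimal allocations differ only in which units they take among those whose support equals the $b$th largest support, so $X$ is the lexicographically first one.

Suppose that a voter with ballot $A$ misreports and the outcome becomes $X'$. Supports weakly fall inside $A$ and weakly rise outside $A$. If $X'\setminus X$ contains no unit of $A$, she does not gain. Otherwise, let $y\in A\cap(X'\setminus X)$. Every $x\in X\setminus X'$ was ranked above $y$ and is now ranked below it. Since the support of $y$ has not risen, that of $x$ has fallen, so $x\in A$. The voter therefore loses $|X\setminus X'|$ units of her ballot and gains at most as many.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:large}}\label{app:large}

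Let $D=|\V|\ge2$, and let $\Delta$ be the simplex of probability vectors on $\V$. Support, welfare, margin, and optimality extend to $\Delta$ in the obvious way. There are $\binom{n+D-1}{D-1}=\Theta(n^{D-1})$ profiles with $n$ voters. Hence, for large $n$, a set of $\Omega(n^{D-1})$ profiles cannot be contained in a set of share $o(1)$.

Call an $n$-voter profile \emph{$\gamma$-generic} if every ballot occurs at least $\gamma n$ times and the supports of any two alternatives differ by at least $\gamma n$. Such a profile has a unique optimal committee, whose margin is at least $\gamma n$.

\begin{lemma}\label{lem:generic}
For every $\varepsilon>0$, there is $\gamma>0$ such that the share of $\gamma$-generic profiles exceeds $1-\varepsilon$ for all large $n$.
\end{lemma}

\begin{proof}
The frequency of a ballot and the difference between two supports are linear functions on $\Delta$. None of these finitely many functions vanishes identically, because for any two alternatives some committee contains exactly one of them. The closed set on which one of the functions has absolute value at most $\gamma$ therefore has volume tending to $0$ as $\gamma\to0$. The claim follows because the points $P/n$ become uniformly distributed in $\Delta$ as $n\to\infty$.
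\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Suppose that the statement fails for some $\varepsilon>0$. Then, along a sequence $n\to\infty$, there are anonymous and neutral rules $F_n$ that differ from AV on a share of at least $\varepsilon$ of the profiles, while the share of unstable profiles is $o(1)$. All statements below concern sufficiently large $n$ in this sequence. We write $w(P)$ for the winner at a stable profile $P$. For stable $n$-voter profiles $P$ and $P'$,
\begin{equation}\label{eq:mono}
\text{if }P'(A)\le P(A)\text{ for all }A\ne w(P),\text{ then }w(P')=w(P).
\end{equation}
Indeed, the voters who vote $w(P)$ in $P'$ can change their ballots to produce $P$. They would gain by doing so unless $w(P')=w(P)$.

\paragraph{Step 1: A region of disagreement.}
By Lemma~\ref{lem:generic}, for some $\gamma>0$ there are stable $\gamma$-generic profiles $P_n$ whose winner is not optimal. Pass to a subsequence on which $w(P_n)$ is a fixed committee $X$, the optimal committee is a fixed $W\ne X$, and $P_n/n$ converges to some $\mu\in\Delta$. All coordinates of $\mu$ are positive, and $W$ has positive margin at $\mu$.

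Move $\mu$ slightly toward the vertex of $\Delta$ corresponding to $X$, and choose a nearby rational point. This gives an integer $N$ and an $N$-voter profile $Q_0$ with $\mar_{Q_0}(W)\ge1$ and $Q_0(A)/N<\mu(A)$ for all $A\ne X$. Fix $0<\eta<1/(N+1)$ such that
\begin{equation}\label{eq:eta}
Q_0(A)/N+\eta<\mu(A)\qquad\text{for all }A\ne X.
\end{equation}

\paragraph{Step 2: A truthful rule for $N$ voters.}
Let
\[
q=\lfloor(1-\eta)n/N\rfloor,\qquad r=n-qN,\qquad h=\lfloor r/(2D)\rfloor.
\]
Then $r/n\to\eta$ and $q/n\to(1-\eta)/N>\eta$, so $r\le q$.

There are $\Omega(n^{D-1})$ profiles $R$ with $r$ voters in which every ballot occurs at least $h$ times. For each fixed $N$-voter profile $Q$, the map $R\mapsto R+qQ$ is injective, so $R+qQ$ is unstable for only $o(n^{D-1})$ of them. The number of profiles $Q$ does not depend on $n$. We can therefore choose one such $R$ for which $R+qQ$ is stable for every $Q$.

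Define $g(Q)=w(R+qQ)$. A misreport by one of the $N$ voters corresponds to a misreport by $q$ voters with a common ballot, so $g$ is truthful. By \eqref{eq:eta}, we have $(R+qQ_0)(A)\le r+qQ_0(A)\le P_n(A)$ for all $A\ne X$. Hence \eqref{eq:mono} gives $g(Q_0)=X\ne W$.

By Theorem~\ref{thm:duels}, $g$ does not respect leads of $1$. Thus there is a duel $Q$ between adjacent committees $Z$ and $Y$ with $Q(Z)\ge Q(Y)+1$ and $g(Q)=Y$. Put $P=R+qQ$, so that $w(P)=Y$.

\paragraph{Step 3: Two mirror images with the same winner.}
Let $\sigma$ transpose the two alternatives in $Z\triangle Y$. For $A\notin\{Y,Z\}$, we have $Q(\sigma A)=Q(A)$, since either $\sigma A=A$ or neither ballot occurs in the duel. Consider the $n$-voter profiles $P'$ with
\[
qQ(A)\le P'(A)\le qQ(A)+h\qquad\text{for all }A\ne Y,
\]
in which the remaining voters vote $Y$. As $(D-1)h\le r$, there are $(h+1)^{D-1}=\Omega(n^{D-1})$ of them, and each has $P'(Y)\le qQ(Y)+r$. Choose one that is stable. By neutrality, $\sigma P'$ is stable as well, and $w(\sigma P')=\sigma w(P')$.

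Since $P(A)\ge qQ(A)+h$ for all $A$, \eqref{eq:mono} gives $w(P')=Y$, and so $w(\sigma P')=Z$. On the other hand,
\begin{align*}
(\sigma P')(A)&=P'(\sigma A)\le qQ(A)+h\le P(A)\qquad\text{for }A\notin\{Y,Z\},\\
(\sigma P')(Z)&=P'(Y)\le qQ(Y)+r\le qQ(Z)\le P(Z).
\end{align*}
Thus \eqref{eq:mono} gives $w(\sigma P')=Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rare}]
By Lemma~\ref{lem:switch}, no group of voters with a common ballot can gain under $f$ by misreporting. Every profile with a single winner is therefore stable for $F$. By Theorem~\ref{thm:quant}, $F$ agrees with AV on a share $1-o(1)$ of the profiles.

Suppose that $L_f(n)$ is not $o(n)$. After passing to a subsequence, there are profiles $P_n$ with a fixed outcome $f(P_n)=X$ whose ballot frequencies converge to some $\mu\in\Delta$ at which $X$ is not optimal. Let $T$ consist of $X$ and the ballots $A$ with $\mu(A)>0$.

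Consider the vectors $\nu\in\Delta$ that are positive exactly on $T$, satisfy $\nu(A)<\mu(A)$ for all $A\in T\setminus\{X\}$, and at which $X$ is not optimal. They form a nonempty relatively open subset of the face of $\Delta$ spanned by $T$. If some ballot in $T$ gives two committees different utilities, then their welfare is equal only on a lower-dimensional subset of this face. We may thus choose $\nu$ so that any two committees with equal welfare at $\nu$ have equal utility for every ballot in $T$.

Since $X$ is not optimal at $\nu$, some ballot $A^\star\in T$ strictly prefers an optimal committee to $X$. By the choice of $\nu$, it strictly prefers \emph{every} committee that is optimal at $\nu$ to $X$.

For large $n$, construct $P'_n$ from $P_n$ as follows. For each $A\ne X$, keep $\lfloor\nu(A)n\rfloor$ of the voters with ballot $A$, and let the others switch to $X$. The ballot frequencies of $P'_n$ converge to $\nu$, and $f(P'_n)=X$ by Lemma~\ref{lem:switch}.

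Choose $0<\eta<\nu(A^\star)$ so small that, at every point of $\Delta$ within $\ell_1$-distance $3\eta$ of $\nu$, all optimal committees are also optimal at $\nu$. Let $\lfloor\eta n\rfloor$ voters with ballot $A^\star$ in $P'_n$ change their ballots arbitrarily. They can reach $\Omega(n^{D-1})$ profiles, so for large $n$ they can reach one on which $F$ agrees with AV. The frequencies of this profile are within $3\eta$ of $\nu$. Hence $f$ returns a committee that is optimal at $\nu$, which these voters strictly prefer to $X$. This contradicts Lemma~\ref{lem:switch}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:resolute}]
Let $F(P)$ be the set of committees $\pi^{-1}f(\pi P)$, where $\pi$ ranges over all permutations of the alternatives. Then $F$ is anonymous and neutral, and $f(P)\in F(P)$. Moreover, $F(P)$ is a singleton exactly when $f(\pi P)=\pi f(P)$ for all $\pi$. If $f$ is asymptotically neutral, Theorem~\ref{thm:rare} therefore gives $L_f(n)=o(n)$.

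Conversely, suppose that $L_f(n)=o(n)$, and fix $\gamma>0$. On a $\gamma$-generic profile, every non-optimal committee loses at least $\gamma n$ in welfare. For large $n$, the rule $f$ thus returns the unique optimal committee on all these profiles. They form a permutation-invariant set, so $f(\pi P)=\pi f(P)$ holds on each of them. Lemma~\ref{lem:generic} now shows that $f$ is asymptotically neutral.

Finally, suppose that $f$ is homogeneous and loses $\lambda>0$ in welfare on some $n$-voter profile. Replication gives $L_f(kn)\ge k\lambda$ for all $k$, which is incompatible with $L_f(n)=o(n)$.
\end{proof}

\end{document}
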